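\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1: }}{\hfill$\square$\medskip}
\numberwithin{equation}{section}

\newcommand{\Cx}{\mathbb{C}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\ip}[2]{\langle{#1}|{#2}\rangle}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\floor}[1]{\lfloor{#1}\rfloor}
\newcommand{\ceil}[1]{\lceil{#1}\rceil}

\begin{document}

\begin{center}
{\LARGE\bf A Short Proof of the Droplet Theorem\\[4pt] for the XXZ Chain}\\[14pt]
Claude. Autonomous unpublished manuscript
\end{center}

\medskip
\noindent{\bf Abstract:}
Nachtergaele and Starr showed that the ferromagnetic XXZ chain with up
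boundary fields and $n$ down spins has a narrow band of droplet states,
followed by a gap that tends to $1-\Delta^{-1}$, uniformly in the length of
the chain. We give a short, self-contained proof for all $\Delta>1$. It
consists of freezing the $m$th and $(m+1)$st down spins and summing the
resulting operator inequality over $m$. The error in the gap improves from
$O(n^{-1/4})$ to $O(n^{-1})$. We also correct an exponent: the error $q^n$ in
the operator form of the original statement is false for the original trial
states, and should read $q^{n/2}$. We construct nearby trial states for which
$q^n$ is correct.

\medskip
\noindent{\small{\bf Keywords:} XXZ chain, droplet states, kink states,
spectral gap.}

\section{Introduction}

In the spin-$\frac12$ ferromagnetic XXZ chain, a large number of down spins
in a background of up spins bind into a single droplet. Nachtergaele and Starr
\cite{NS} proved that the positions of this droplet account for an isolated,
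almost flat band at the bottom of the spectrum. The purpose of this paper is
to derive their theorem by a much shorter argument.

Fix $\Delta=(q+q^{-1})/2$ with $0<q<1$, and put
$$
A=\tfrac12\sqrt{1-\Delta^{-2}}\,,\qquad \gamma=1-\Delta^{-1}\,.
$$
Each site $x$ carries a copy of $\Cx^2$ and spin matrices $S^i_x$ with
eigenvalues $\pm\frac12$. The interaction across the bond $(x,x+1)$ is
$$
h_x=\tfrac14-S^3_xS^3_{x+1}-\Delta^{-1}(S^1_xS^1_{x+1}+S^2_xS^2_{x+1})\,,
$$
and for signs $\alpha,\beta$ we set
$$
H^{\alpha\beta}_{[a,b]}=\sum_{x=a}^{b-1}h_x-A(\alpha S^3_a+\beta S^3_b)\,.
$$
These operators conserve the number of down spins. The kink and antikink
states \cite{ASW,GW} with $m$ down spins are
\begin{equation}\label{kinks}
\begin{aligned}
\psi^{+-}_{[a,b]}(m)&=\sum_{a\le x_1<\dots<x_m\le b}
   q^{\sum_i(b+1-x_i)}\,\ket{x_1,\dots,x_m}\,,\\
\psi^{-+}_{[a,b]}(m)&=\sum_{a\le x_1<\dots<x_m\le b}
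   q^{\sum_i(x_i+1-a)}\,\ket{x_1,\dots,x_m}\,,
\end{aligned}
\end{equation}
where $\ket{x_1,\dots,x_m}$ is the configuration whose down spins are at
$x_1,\dots,x_m$. An empty interval carries the space $\Cx$ and the
Hamiltonian $0$.

\subsection{Main Result}

Let $\Hil_{L,n}$ be the sector with $n$ down spins on $[1,L]$. The droplet
space $\calK_{L,n}$ of \cite{NS} is spanned by the vectors
$$
\xi_{L,n}(x)=\psi^{+-}_{[1,x]}(\floor{n/2})\otimes
\psi^{-+}_{[x+1,L]}(\ceil{n/2})\,,\qquad
\floor{n/2}\le x\le L-\ceil{n/2}\,.
$$
Throughout, we work in $\Hil_{L,n}$ and write
$$
H=H^{++}_{[1,L]}-A\,,\qquad P={\rm Proj}(\calK_{L,n})\,,\qquad Q=1-P\,,
\qquad d=L-n+1\,.
$$
Note that $H$ measures energy relative to $A$. If $n\le1$, then $P=1$ and
$\|H\|\le2$, and there is nothing to prove. We therefore assume $2\le n\le L$.
The letter $C$ stands for positive constants that depend only on $q$ and may
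change from line to line.

\begin{theorem}\label{thm:main}
a) $\|HP\|\le Cq^{n/2}$ and $\|PHP\|\le Cq^n$.

b) For every $0<\delta\le1$,
$$
H\ge-C\delta^{-1}q^n+(\gamma-C/n-\delta)\,Q\,.
$$
In particular, $H\ge-Cq^{n/2}+(\gamma-\epsilon_n)Q$ with
$\epsilon_n=O(n^{-1})$ independent of $L$.
\end{theorem}

The result can also be expressed in terms of the spectrum. Let
$\lambda(1)\le\lambda(2)\le\dots$ be the eigenvalues of $H$, and let $\Pi$
project onto the span of the first $d$ eigenvectors.

\begin{theorem}\label{thm:spec}
a) $|\lambda(j)|\le Cq^n$ for $1\le j\le d$.

b) $\lambda(j)\ge\gamma-C/n$ for $j>d$.

c) $\|P-\Pi\|\le Cq^{n/2}$.
\end{theorem}

Theorem \ref{thm:spec} is Theorem 1.2 of \cite{NS}, with $n^{-1/4}$ improved
to $n^{-1}$. Theorem \ref{thm:main} is Theorem 1.1 of \cite{NS}, with the same
improvement and with one necessary correction. In the arXiv version of
\cite{NS}, that theorem reads
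\begin{equation}\label{printed}
\|HP\|\le Cq^n\,,\qquad H\ge-2Cq^n+(\gamma-\epsilon_n)(1-P)\,,
\end{equation}
with $\epsilon_n\to0$, whereas the bound on $\|HP\|$ obtained in Section 3 of
that paper is of order $q^{\floor{n/2}}$. The next result shows that
\eqref{printed} is false as it stands, and that a small change of the trial
states makes it true.

\begin{theorem}\label{thm:exp}
a) For $n$ even and $L=n+1$, we have $\|HP\|\ge q^{n/2}/C$. Moreover, there is
no constant and no sequence $\epsilon_n\to0$ for which the second inequality
in \eqref{printed} holds for all $L$ and $n$.

b) There is an explicit $d$-dimensional subspace, whose projection $P'$
satisfies $\|P'-P\|\le Cq^{n/2}$, such that both inequalities in
\eqref{printed} hold with $P'$ in place of $P$ and with $\epsilon_n=O(n^{-1})$.
\end{theorem}

The proof in \cite{NS} (see also \cite{St}) finds a long interval on which a
state of low energy is almost fully polarized. If the spins there are down,
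the Hamiltonian splits into a kink and an antikink part. If they are up, the
argument has to be repeated on shorter chains. This leads to an induction on
both $L$ and $n$, supported by two appendices of overlap estimates. Later work
has described the band in more detail, by the Bethe ansatz \cite{NSS,FS1} and,
for large $\Delta$, by convergent expansions \cite{Ken}. There are also short
arguments that isolate the band by bounding the energy from below by the
number of clusters of down spins \cite{FS1,FS2,EKS,BW}. These require $\Delta$
to be sufficiently far from $1$, and they do not give the value $\gamma$. We
know of no proof of the full theorem other than the original one.

We take from \cite{NS} the splitting into a kink and an antikink, and the
observation that a state of bounded energy has few domain walls. The new step
is to cut the chain at the $m$th and $(m+1)$st down spins, wherever they are,
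and not at prescribed sites. The spins at the cut are then always down, so no
induction is needed. The cut causes an error only if a domain wall touches it.
A domain wall touches at most two of the $n-1$ cuts, so the average error is of
order $1/n$.

The paper is arranged as follows. Section \ref{sec:kink} proves the two facts
about kinks that we use. Section \ref{sec:cut} introduces the cuts, and
Section \ref{sec:eval} uses the middle one to prove Theorem
\ref{thm:main}(a). In Section \ref{sec:rest} we sum over the cuts and finish
the proofs of Theorems \ref{thm:main} and \ref{thm:spec}. The two appendices
prove Theorem \ref{thm:exp} and are not used elsewhere. The results of
\cite{NS} for the ring and the infinite chain, which are deduced there from
the theorem for the finite chain, are not revisited.

\section{Properties of the kink Hamiltonians}\label{sec:kink}

Put $t=1/(2\Delta)=q/(1+q^2)$, so that $\gamma=1-2t$, $\frac12-A=tq$ and
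$\frac12+A=t/q$. Define
$$
p_x=h_x-A(S^3_x-S^3_{x+1})\,,\qquad \bar p_x=h_x+A(S^3_x-S^3_{x+1})\,.
$$
The fields telescope, so $H^{+-}_{[a,b]}=\sum_{x=a}^{b-1}p_x$ and
$H^{-+}_{[a,b]}=\sum_{x=a}^{b-1}\bar p_x$. The operators $h_x,p_x,\bar p_x$
annihilate parallel spins. In the basis $\ket{\up\dn},\ket{\dn\up}$ they are
\begin{equation}\label{twosite}
h_x=\begin{pmatrix}\frac12&-t\\-t&\frac12\end{pmatrix},\qquad
p_x=t\begin{pmatrix}q&-1\\-1&q^{-1}\end{pmatrix},\qquad
\bar p_x=t\begin{pmatrix}q^{-1}&-1\\-1&q\end{pmatrix}.
\end{equation}
Let $D$ be the diagonal operator that counts the domain walls, that is, the
bonds of $[1,L]$ with opposite spins. The matrix of $h_x$ in \eqref{twosite}
is at least $\gamma/2$, and $A(S^3_1+S^3_L+1)\le2A\le1$. Hence
\begin{equation}\label{walls}
H\ge\tfrac{\gamma}{2}D-1\,.
\end{equation}

Part (a) of the next lemma is due to Koma and Nachtergaele \cite{KN}. We
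include a proof by the standard method of squaring the Hamiltonian
\cite{Kna,FNW}; see \cite{FN} for a recent use of it on Temperley--Lieb
chains. Part (b) is a simple form of estimates in \cite{BCN}.

\begin{lemma}\label{lem:kink}
Let $\psi=\psi^{+-}_{[a,b]}(m)$.

a) In the sector with $m$ down spins, the kernel of $H^{+-}_{[a,b]}$ is
spanned by $\psi$, and all other eigenvalues are at least $\gamma$.

b) The component of $\psi$ in which the last $k$ spins are up has norm at most
$q^{mk}\|\psi\|$.

The mirror images of these statements hold for $H^{-+}_{[a,b]}$ and
$\psi^{-+}_{[a,b]}(m)$.
\end{lemma}

\begin{proof}
By \eqref{twosite}, $p_x$ is the projection onto
$v=(q\ket{\up\dn}-\ket{\dn\up})/\sqrt{1+q^2}$. So a vector is annihilated by
all the $p_x$ if and only if moving a down spin one step to the left
multiplies its coefficient by $q$. This identifies the kernel.

For $s,s'\in\{\up,\dn\}$ we have
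$\ip{v\otimes s}{s'\otimes v}=-t\delta_{ss'}$, so $\|p_xp_{x+1}\|=t$.
Therefore
$$
2\,{\rm Re}\,\ip{p_x\phi}{p_{x+1}\phi}\ge-2t\|p_x\phi\|\,\|p_{x+1}\phi\|
\ge-t\ip{\phi}{(p_x+p_{x+1})\phi}
$$
for every $\phi$. Since $p_xp_y\ge0$ for $|x-y|\ge2$, expanding the square
gives $(\sum p_x)^2\ge(1-2t)\sum p_x$. This proves (a).

For (b), shift a configuration whose last $k$ spins are up by $k$ sites to the
right. This map is injective, and it divides the coefficient in \eqref{kinks}
by $q^{mk}$.
\end{proof}

We will also use two standard facts about orthogonal projections $E,F$. If
they have the same finite rank, then $\|E-F\|=\|(1-F)E\|$. If they project
onto unit vectors $e,f$, then $\|E-F\|^2=1-|\ip{e}{f}|^2$.

\section{Cutting the chain at a pair of down spins}\label{sec:cut}

Number the down spins from left to right, and fix $1\le m\le n-1$. For
$m\le x<y\le L-n+m+1$, let $\calB_m(x,y)$ be the span of the configurations in
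which the $m$th down spin is at $x$ and the $(m+1)$st is at $y$. These blocks
form an orthogonal decomposition of $\Hil_{L,n}$. Let $G_m$ be the
self-adjoint, block diagonal operator given by
$$
G_m=H^{+-}_{[1,x-1]}+H^{-+}_{[y+1,L]}\qquad\text{on }\calB_m(x,y)\,.
$$
By Lemma \ref{lem:kink}(a), the kernel of $G_m$ in this block is spanned by
the unit vector $\zeta_m(x,y)$ obtained by normalizing
$$
\psi^{+-}_{[1,x-1]}(m-1)\otimes\ket{\dn\up\cdots\up\dn}_{[x,y]}\otimes
\psi^{-+}_{[y+1,L]}(n-m-1)\,,
$$
and all other eigenvalues of $G_m$ are at least $\gamma$.

We need two projections. Let $R_m$ project onto the span of the $d$
orthonormal vectors $\zeta_m(x,x+1)$, $m\le x\le L-n+m$. Let $\chi_m$ project
onto the configurations in which the $m$th or the $(m+1)$st down spin has an
up neighbor. A domain wall contains exactly one down spin, which belongs to at
most two of the pairs $(m,m+1)$. Thus
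\begin{equation}\label{count}
\sum_{m=1}^{n-1}\chi_m\le2D\,.
\end{equation}

\begin{lemma}\label{lem:cut}
The operator $W_m=H-G_m$ satisfies $W_m=\chi_mW_m\chi_m$ and $\|W_m\|\le4$.
Moreover,
\begin{equation}\label{onecut}
H\ge\gamma(1-R_m)-5\chi_m\,.
\end{equation}
\end{lemma}

\begin{proof}
For any $x<y$, telescoping the fields gives
$$
H=\sum_{z=1}^{x-1}p_z+\sum_{z=x}^{y-1}h_z+\sum_{z=y}^{L-1}\bar p_z
-A(S^3_x+S^3_y+1)\,.
$$
The last term annihilates $\calB_m(x,y)$. So for a configuration $\sigma$ in
this block,
$$
W_m\sigma=\Big(p_{x-1}+\sum_{z=x}^{y-1}h_z+\bar p_y\Big)\sigma\,,
$$
where $p_0=\bar p_L=0$. Only bonds that are domain walls of $\sigma$
contribute. There are at most four of these, and each contains $x$ or $y$.
Hence $W_m(1-\chi_m)=0$, and $W_m=\chi_mW_m\chi_m$ because $W_m$ is
self-adjoint. By \eqref{twosite}, each contributing bond produces two
coefficients, whose absolute values add up to $t+tq\le1$ or to
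$t+\frac12\le1$. So the absolute column sums of the symmetric matrix $W_m$ are
at most $4$, and $\|W_m\|\le4$.

On a block with $y=x+1$ we have $G_m\ge\gamma(1-R_m)$. On any other block we
have $G_m\ge0$ and $\chi_m=1$. Thus $G_m+\chi_m\ge\gamma(1-R_m)$. Adding
$W_m\ge-4\chi_m$ gives \eqref{onecut}.
\end{proof}

The next lemma says that $R_m$ hardly depends on $m$ away from the ends of the
droplet.

\begin{lemma}\label{lem:step}
For $1\le m\le n-2$, $\|R_m-R_{m+1}\|\le q^m+q^{n-1-m}$.
\end{lemma}

\begin{proof}
Both projections are block diagonal with respect to the position $x+1$ of the
$(m+1)$st down spin. In that block they project onto $e=\zeta_m(x,x+1)$ and
$f=\zeta_{m+1}(x+1,x+2)$, respectively. Only configurations with down spins at
$x,x+1,x+2$ contribute to $\ip{e}{f}$. The components of $e$ and $f$ on these
configurations are both multiples of
$$
\psi^{+-}_{[1,x-1]}(m-1)\otimes\ket{\dn\dn\dn}\otimes
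\psi^{-+}_{[x+3,L]}(n-m-2)\,.
$$
By Lemma \ref{lem:kink}(b), the remaining components of $e$ and $f$ have norms
at most $q^{n-1-m}$ and $q^m$. Hence
$$
1-|\ip{e}{f}|^2\le1-(1-q^{2(n-1-m)})(1-q^{2m})\le q^{2m}+q^{2(n-1-m)}\,,
$$
and the lemma follows.
\end{proof}

\section{The Hamiltonian on the droplet space}\label{sec:eval}

From now on $r=\floor{n/2}$. We compare the droplet states with the cut at
$m=r$.

\begin{proposition}\label{prop:drop}
We have $\dim\calK_{L,n}=d$, $G_rP=0$, and $\|P-R_r\|\le Cq^{n/2}$.
\end{proposition}

\begin{proof}
Let $\xi_x$ be the normalization of $\xi_{L,n}(x)$. The coefficients in
\eqref{kinks} are products over the down spins, so the component of $\xi_x$ in
any block $\calB_r$ is a multiple of the corresponding vector $\zeta_r$:
$$
\xi_x=\sum_{j,k\ge0}a_{jk}(x)\,\zeta_r(x-j,x+1+k)\,,
$$
where terms without a corresponding block are omitted. This shows that
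$G_rP=0$. Since $n-r\ge r\ge1$, Lemma \ref{lem:kink}(b) applied to the two
factors of $\xi_x$ gives
$$
0\le a_{jk}(x)\le q^{r(j+k)}\,,\qquad a_{00}(x)\ge1-q^{2r}\ge1-q^2\,.
$$
Let $\xi=\sum_xc_x\xi_x$ and $|c|^2=\sum_x|c_x|^2$. The terms with $j=k=0$ add
up to $R_r\xi$. For fixed $j$ and $k$, the vectors $\zeta_r(x-j,x+1+k)$ are
orthonormal as $x$ varies. Therefore
$$
\|\xi\|\ge\|R_r\xi\|\ge(1-q^2)|c|\,,\qquad
\|(1-R_r)\xi\|\le\sum_{(j,k)\ne(0,0)}q^{r(j+k)}|c|
\le\frac{2q^r}{(1-q)^2}|c|\,.
$$
By the first bound the $\xi_x$ are linearly independent, so $P$ and $R_r$ both
have rank $d$. The two bounds together give
$\|P-R_r\|=\|(1-R_r)P\|\le Cq^{n/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
The vector $\chi_r\zeta_r(x,x+1)$ is the component of $\zeta_r(x,x+1)$ with an
up spin at $x-1$ or at $x+2$. By Lemma \ref{lem:kink}(b), its norm is at most
$q^{r-1}+q^{n-r-1}$. For different $x$ these vectors lie in different blocks,
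so $\|\chi_rR_r\|\le Cq^{n/2}$. By Proposition \ref{prop:drop},
$\|\chi_rP\|\le Cq^{n/2}$ as well. Since $G_rP=0$, Lemma \ref{lem:cut} gives
$HP=\chi_rW_r\chi_rP$, and so
$$
\|HP\|\le4\|\chi_rP\|\le Cq^{n/2}\,,\qquad
\|PHP\|\le4\|\chi_rP\|^2\le Cq^n\,.
$$
\end{proof}

\section{Completion of the proof}\label{sec:rest}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Write each difference $R_m-R_r$ as a telescoping sum. As $m$ runs from $1$ to
$n-1$, the step between $j$ and $j+1$ is used $\min(j,n-1-j)$ times. By Lemma
\ref{lem:step} and Proposition \ref{prop:drop},
\begin{equation}\label{total}
\sum_{m=1}^{n-1}\|R_m-P\|\le2\sum_{j=1}^\infty jq^j+(n-1)\|R_r-P\|\le C\,.
\end{equation}
Now sum \eqref{onecut} over $m$, and use \eqref{total}, \eqref{count} and
\eqref{walls}:
$$
(n-1)H\ge(n-1)\gamma Q-C-10D\ge(n-1)\gamma Q-C-\frac{20}{\gamma}(H+1)\,.
$$
Move the last $H$ to the left, multiply by $Q$ on both sides, and divide by
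$n-1+20/\gamma$. The result is
\begin{equation}\label{gap}
QHQ\ge(\gamma-C/n)\,Q\,.
\end{equation}
For a unit vector $\psi$, Theorem \ref{thm:main}(a) and \eqref{gap} give
$$
\ip{\psi}{H\psi}\ge-Cq^n-2Cq^{n/2}\|Q\psi\|+(\gamma-C/n)\|Q\psi\|^2\,.
$$
Since $2Cq^{n/2}\|Q\psi\|\le C^2\delta^{-1}q^n+\delta\|Q\psi\|^2$, this is the
claimed inequality. Its special case is $\delta=q^{n/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
The projection $P$ has rank $d$. By the min-max principle, \eqref{gap} gives
(b), and $\|PHP\|\le Cq^n$ gives $\lambda(d)\le Cq^n$. Next take
$\delta=\gamma/2$ in Theorem \ref{thm:main}(b). For $n$ larger than some
$n_0(q)$ we obtain
$$
H\ge-Cq^n+\tfrac{\gamma}{4}Q\,.
$$
Thus $\lambda(1)\ge-Cq^n$, which proves (a). For a unit vector $\psi$ in the
range of $\Pi$, the same inequality gives
$\frac{\gamma}{4}\|Q\psi\|^2\le\lambda(d)+Cq^n\le Cq^n$. Hence
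$\|P-\Pi\|=\|Q\Pi\|\le Cq^{n/2}$, which is (c). For $n\le n_0(q)$, both claims
follow from $H\ge-1$ and $\|P-\Pi\|\le1$ after increasing $C$.
\end{proof}

\section*{Appendix A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Here we prove Theorem \ref{thm:exp}(a). Let $n=2r$ and $L=n+1$. For
$0\le i\le n$, let $e_i$ be the configuration with $i$ down spins to the left
of the single up spin. In this basis $H$ is tridiagonal, with off-diagonal
entries $-t$ and diagonal $(tq,1,\dots,1,tq)$. The space $\calK_{L,n}$ is
spanned by $u=\sum_{i=0}^rq^ie_i$ and its mirror image $\bar u$. Since
$t(q+q^{-1})=1$,
$$
Hu=tq^r(qe_r-e_{r+1})\,,\qquad 1\le\|u\|^2\le(1-q^2)^{-1}\,.
$$
Hence $\|HP\|\ge t\sqrt{1-q^2}\,q^{n/2}$.

Now suppose that $B=H+2Cq^n-(\gamma-\epsilon_n)Q\ge0$ for all even $n$, with
$C$ fixed and $\epsilon_n\to0$. Since $Qu=0$, we have $\ip{u}{Bu}\le C'q^n$
with $C'=tq+2C/(1-q^2)$. Fix an integer $\ell\ge1$ and, for $r>\ell$, let
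$$
\phi=\sum_i\phi_ie_i\,,\qquad \phi_i=\max(0,\,1-|i-r|/\ell)\,.
$$
Then
$$
\ip{\phi}{H\phi}=\gamma\|\phi\|^2+t\sum_i(\phi_{i+1}-\phi_i)^2
=\gamma\|\phi\|^2+2t/\ell\,.
$$
As $n\to\infty$, the inner products $\ip{u}{\bar u}$, $\ip{u}{\phi}$ and
$\ip{\bar u}{\phi}$ tend to zero, so $\|P\phi\|\to0$. It follows that
$$
\ip{\phi}{B\phi}\to2t/\ell\,,\qquad
q^{-r}\ip{\phi}{Bu}\to-t(1-q-1/\ell)\,.
$$
The Cauchy--Schwarz inequality for $B$ now gives
$t^2(1-q-1/\ell)^2\le2tC'/\ell$. This is false for large $\ell$.
\hfill$\square$

\section*{Appendix B}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

Here we prove Theorem \ref{thm:exp}(b). The trial states are products of the
kind used in the Bethe ansatz for droplets \cite{NSS,FS1}. Describe a
configuration by $g=(g_0,\dots,g_n)$, where $g_i$ is the number of up spins
that have exactly $i$ down spins to their left. For $z\in\Cx$, let $\Phi_z$ be
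the vector with coefficients
$$
\Phi_z(g)=\prod_{i=0}^nw_i^{g_i}\,,\qquad w_i=q^i+zq^{n-i}\,.
$$
Let $P'$ project onto the span of all the $\Phi_z$. This span has dimension at
most $d$, because $\Phi_z$ is a polynomial in $z$ of degree at most $L-n$. It
has dimension at least $d$, because the coefficients $w_0^kw_n^{L-n-k}$,
$0\le k\le L-n$, are linearly independent polynomials.

Define contractions $a_i:\Hil_{L,n}\to\Hil_{L-1,n}$ by letting $(a_i\psi)(g)$
be the value of $\psi$ at the configuration obtained by increasing $g_i$ by
one. Then $a_i^*a_i$ is the indicator of $g_i>0$, and $a_i^*a_{i\pm1}$ moves
an up spin across a down spin. By \eqref{twosite} and $\frac12-A=tq$,
$$
H=\sum_{i=1}^{n-1}a_i^*(a_i-ta_{i-1}-ta_{i+1})
+ta_0^*(qa_0-a_1)+ta_n^*(qa_n-a_{n-1})\,.
$$
The operator $a_i$ maps $\Phi_z$ to $w_i$ times the vector $\Phi_z$ of the
shorter chain. With $\kappa=q^{n-1}(1-q^2)/(1-q^{2n})$, which does not depend
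on $z$, we have $w_i=t(w_{i-1}+w_{i+1})$ for $1\le i\le n-1$ and
$$
qw_0-w_1=-\kappa(w_n-q^nw_0)\,,\qquad
qw_n-w_{n-1}=-\kappa(w_0-q^nw_n)\,.
$$
By linearity,
$$
HP'=-t\kappa\big[a_0^*(a_n-q^na_0)+a_n^*(a_0-q^na_n)\big]P'\,.
$$
Since $t\le q$ and $\kappa\le q^{n-1}$, we obtain $\|HP'\|\le4q^n$. This is
the first inequality in \eqref{printed} for $P'$.

For large $n$, Theorem \ref{thm:spec}(b) gives $H\ge\gamma/2$ on the range of
$1-\Pi$. Therefore
\begin{equation}\label{close}
\|\Pi-P'\|=\|(1-\Pi)P'\|\le\tfrac{2}{\gamma}\|HP'\|\le Cq^n\,.
\end{equation}
After increasing $C$, the bound $\|\Pi-P'\|\le Cq^n$ holds for all $n$.
Together with Theorem \ref{thm:spec}(c), it gives $\|P'-P\|\le Cq^{n/2}$.
Finally, parts (a) and (b) of Theorem \ref{thm:spec} imply
$$
H\ge-Cq^n+(\gamma-C/n)(1-\Pi)\,.
$$
By \eqref{close}, replacing $\Pi$ by $P'$ changes the right side by at most
$Cq^n$ in norm. This is the second inequality in \eqref{printed} for $P'$.
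\hfill$\square$

\end{document}
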